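# A short proof of the characterization of rigid limit ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Zhuang and Zhang proved that a limit ordinal is rigid in the sense of Velichko if and only if every two-valued coherent family on it is trivial. We give a short, self-contained proof of their full theorem. In one direction, a single linear functional turns a coherent family into a double cover. In the other, a uniformization trivializes a cover one fibre at a time.

## 1. The theorem

We work in ZFC. All spaces are Hausdorff, ordinals carry the order topology, finite sets are discrete, and limit ordinals are nonzero. We regard $2=\{0,1\}$ as the two-element field and write $S_k$ for the group of permutations of $k=\{0,\dots,k-1\}$.

A *$k$-cover* is a continuous open map $p:X\to Y$ whose fibres $X_y=p^{-1}(y)$ all have exactly $k$ points. It is *elementary* if $X$ can be partitioned into $k$ open sets, each mapped homeomorphically onto $Y$. The statement $R_k(Y)$ says that every $k$-cover of $Y$ is elementary. The space $Y$ is *rigid* if $R_k(Y)$ holds for every positive integer $k$.

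Write $f=^*g$ if $f$ and $g$ differ at only finitely many points of their common domain. A family of maps $f_\xi:\xi\to A$ $(\xi<\alpha)$ is *coherent* if $f_\xi=^*f_\zeta$ for all $\xi,\zeta<\alpha$. A map $f:\alpha\to A$ *uniformizes* the family if $f=^*f_\xi$ for all $\xi<\alpha$, and the family is then called *trivial*. The statement $\mathrm{CU}_A(\alpha)$ says that every such coherent family is trivial.

**Theorem 1** (Zhou, Zhuang and Zhang [6, Theorem 5.1]). *For a limit ordinal $\alpha$, the following are equivalent.*

- (i) *$\alpha$ is rigid.*
- (ii) *$R_2(\alpha)$ holds.*
- (iii) *$\mathrm{CU}_2(\alpha)$ holds.*
- (iv) *$\mathrm{CU}_A(\alpha)$ holds for every nonempty finite set $A$.*

### Previous work

Velichko [5] introduced rigid spaces. He proved that $k$-covers are locally trivial and that zero-dimensional Lindelöf spaces are rigid, and he asked whether $\omega_1$ is rigid. Since $\mathrm{CU}_2(\omega_1)$ is known to fail, Theorem 1 answers his question negatively [6, Corollary 5.4]. To my knowledge, the proof in [6] is the only previous proof of the theorem.

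Bergfalk and Lambie-Hanson [1] had earlier described the Čech cohomology of ordinals, with abelian coefficients, in terms of coherent families. Together with the classification of double covers by $\check H^1(\,\cdot\,;\mathbb Z/2)$, this gives a cohomological route to (ii)$\Leftrightarrow$(iii). Statement (i), however, involves the nonabelian groups $S_k$. For related work on two-to-one preimages of $\omega_1$, see Nyikos [4].

### What is new

We keep one idea from [6], which is to record a trivialization by the bijections it induces between consecutive fibres. We replace the two constructions that make up most of the proof there.

1. **From a family to a cover.** In [6, Lemma 5.3], the cover is built from the parities of the pairwise disagreement sets. The coherent family read back from that cover need not be the given one. A second family must therefore be computed, and a global correction function constructed to compare the two.

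   We instead take partial sums of each $f_\xi$, using one linear functional as an infinite sum. The gluing condition is then just linearity, and the family read back is exactly the given one. No second family or correction is needed. Such functionals are familiar as the infinite parity functions of hat puzzles [2].

2. **From a uniformization to a trivialization.** In [6, Lemma 5.2], each initial segment is treated separately. It is cut at all points of disagreement, and the sheets are reindexed successively over the pieces. A uniqueness statement is then proved in order to make the different solutions compatible.

   We build a single trivialization and never alter it. The only thing to check is that it extends to each limit ordinal, and this takes one permutation (Lemma 2(c)). The cutting, the successive reindexing, and the uniqueness and compatibility arguments all disappear.

The remaining ingredients are routine. Lemma 2(a) goes back to [5], Lemma 2(b) and (iii)$\Rightarrow$(iv) are in [6], and Lemma 3 is the usual gluing of a bundle. We prove all of them, so Section 2 uses no cited result.

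## 2. The proof

Let $p:X\to Y$ be a $k$-cover. A *colouring over* an open set $V\subseteq Y$ is a continuous map $c:p^{-1}(V)\to k$ that restricts to a bijection $c_y:X_y\to k$ for each $y\in V$. Since a continuous open bijection is a homeomorphism, $p$ is elementary exactly when it has a colouring over $Y$.

The *transition* between two colourings $c,d$ over $V$ is the map $t(y)=c_y\,d_y^{-1}\in S_k$. It is locally constant, because for each $\pi\in S_k$ the set
$$t^{-1}(\pi)=\bigcap_{i<k}p\big[d^{-1}(i)\cap c^{-1}(\pi(i))\big]$$
is open.

When $Y=\alpha$ and $\eta,\eta+1\in V$, let
$$\partial c(\eta)=c_{\eta+1}^{-1}\,c_\eta:X_\eta\to X_{\eta+1}$$
be the colour-preserving bijection. Directly from the definitions,
$$\partial c(\eta)=\partial d(\eta)\iff t(\eta)=t(\eta+1).\tag{1}$$

**Lemma 2.** *Let $p:X\to\alpha$ be a $k$-cover and let $\xi<\alpha$.*

- (a) *There is a colouring over $[0,\xi]$.*
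- (b) *If $c,d$ are colourings over $[0,\xi]$, then $\partial c=^*\partial d$.*
- (c) *Suppose that $\xi$ is a limit, $c$ is a colouring over $[0,\xi)$, and $d$ is a colouring over $[0,\xi]$. If $\partial c=^*\partial d$, then $c$ extends to a colouring over $[0,\xi]$.*

*Proof.* (a) Use induction on $\xi$, the case $\xi=0$ being clear. For $\xi>0$, take pairwise disjoint open neighbourhoods $O_0,\dots,O_{k-1}$ of the points of $X_\xi$. The open set $\bigcap_i p[O_i]$ contains an interval $(\rho,\xi]$ with $\rho<\xi$. Each fibre over this interval has $k$ points and meets every $O_i$, so it has exactly one point in each $O_i$. Give that point colour $i$, and colour over $[0,\rho]$ by the induction hypothesis.

(b) Otherwise, by (1), there are $\eta_0<\eta_1<\cdots$ below $\xi$ with $t(\eta_n)\ne t(\eta_n+1)$. Both $\eta_n$ and $\eta_n+1$ converge to $\sup_n\eta_n\le\xi$. This is impossible, since $t$ is constant near that point.

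(c) By (1), there is $\rho<\xi$ such that $t(\eta)=t(\eta+1)$ for all $\eta\in[\rho,\xi)$. By induction, using the continuity of $t$ at limits, $t$ has a constant value $\pi$ on $[\rho,\xi)$. Thus $c=\pi\circ d$ over $(\rho,\xi)$. Extend $c$ by using $\pi\circ d$ over the open set $(\rho,\xi]$. ∎

**Lemma 3.** *Let $(Y_j)$ be an open cover of a space $Y$. Let $F_j:Y_j\to2$ be functions, not necessarily continuous, such that each $F_j+F_l$ is locally constant on $Y_j\cap Y_l$. Then the set $Y\times2$ has a Hausdorff topology in which the projection $p$ to $Y$ is a $2$-cover and each map $c^j(y,i)=i+F_j(y)$ is a colouring over $Y_j$.*

*Proof.* For open $V\subseteq Y_j$ and $e\in2$, put
$$B(j,V,e)=\{(y,F_j(y)+e):y\in V\}.$$
These sets cover $Y\times2$. They form a base, because $B(j,V,e)\cap B(l,W,e')=B(j,U,e)$ for the open set $U=\{y\in V\cap W:F_j(y)+F_l(y)=e+e'\}$. We have
$$p[B(j,V,e)]=V,\qquad p^{-1}(V)=B(j,V,0)\sqcup B(j,V,1).$$
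Hence $p$ is open and continuous, and the two points of any fibre have disjoint neighbourhoods. So do points of different fibres, since $Y$ is Hausdorff. Finally, the colour classes of $c^j$ are the open sets $B(j,Y_j,e)$. ∎

**Proof of Theorem 1.** The implication (i)$\Rightarrow$(ii) holds by definition.

**(ii)$\Rightarrow$(iii).** Let $f_\xi:\xi\to2$ $(\xi<\alpha)$ be coherent. Summation is a linear functional on the finitely supported vectors in $2^\alpha$. Extend it to a linear functional $\Sigma:2^\alpha\to2$, and put
$$F_\xi(\eta)=\Sigma(f_\xi{\restriction}\eta)\qquad(\eta\le\xi),$$
where $f_\xi{\restriction}\eta$ is extended by zeros.

Let $\xi\le\zeta<\alpha$, and let $E\subseteq\xi$ be the finite set on which $f_\xi$ and $f_\zeta$ differ. By linearity,
$$F_\xi(\eta)+F_\zeta(\eta)=|E\cap\eta|\bmod 2\qquad(\eta\le\xi).$$
This is locally constant in $\eta$, because for each $\gamma\in E$ the set $\{\eta:\gamma<\eta\}$ is clopen. So Lemma 3 gives a $2$-cover $\alpha\times2\to\alpha$ with colourings $c^\xi(\eta,i)=i+F_\xi(\eta)$ over $[0,\xi]$.

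By linearity again, $F_\xi(\eta+1)=F_\xi(\eta)+f_\xi(\eta)$ for $\eta<\xi$. Thus $\partial c^\xi(\eta)$ is the map
$$(\eta,i)\mapsto(\eta+1,\ i+f_\xi(\eta)).$$
By (ii), there is a colouring $c$ over $\alpha$. Each bijection $\partial c(\eta)$ has the form $(\eta,i)\mapsto(\eta+1,\ i+f(\eta))$ for some $f(\eta)\in2$. By Lemma 2(b), $f=^*f_\xi$ for every $\xi$.

**(iii)$\Rightarrow$(iv).** Let $f_\xi:\xi\to A$ $(\xi<\alpha)$ be coherent. For each $a\in A$, the indicator functions of the sets $f_\xi^{-1}(a)\subseteq\xi$ form a coherent family. Let $g_a$ uniformize it. Let $f(\eta)$ be some $a$ with $g_a(\eta)=1$, or any element of $A$ if there is no such $a$.

Fix $\xi$. Since $A$ is finite, for all but finitely many $\eta<\xi$ we have $\{a:g_a(\eta)=1\}=\{f_\xi(\eta)\}$. Hence $f=^*f_\xi$.

**(iv)$\Rightarrow$(i).** Let $p:X\to\alpha$ be a $k$-cover. By Lemma 2(a), choose a colouring $c^\xi$ over each $[0,\xi]$. Fix an identification of each fibre with $k$. The maps $\partial c^\xi:\xi\to S_k$ then form a coherent family, by Lemma 2(b). So (iv) gives bijections $f(\eta):X_\eta\to X_{\eta+1}$ $(\eta<\alpha)$ with $f=^*\partial c^\xi$ for every $\xi$.

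We build a colouring $c$ with $\partial c=f$ by recursion. Colour $X_0$ bijectively. At a successor step, carry the colours from $X_\eta$ to $X_{\eta+1}$ along $f(\eta)$. This preserves continuity, since $X_{\eta+1}$ is open and discrete. At a limit $\xi<\alpha$, the colours assigned so far form a colouring over $[0,\xi)$, since continuity is local. It satisfies $\partial c=f{\restriction}\xi=^*\partial c^\xi$, so it extends over $[0,\xi]$ by Lemma 2(c). The recursion yields a colouring over $\alpha$, so $p$ is elementary. ∎

**Remark.** As in [6], only (iv)$\Rightarrow$(i) needs the Axiom of Choice. The functional $\Sigma$ is used only on the span of the finitely supported vectors and the vectors $f_\xi{\restriction}\eta$. That span is well-orderable, so the extension to it exists in ZF.

## 3. A by-product: the Sorgenfrey plane

Lemma 3 also shortens the proof of a separate result of [6]. A counting argument in the style of Jones [3] replaces the diagonal construction used there. This section plays no part in the proof of Theorem 1.

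Let $S$ be the real line with the topology generated by the intervals $[u,v)$.

**Proposition 4** ([6, Theorem 3.2]). *$R_2(S\times S)$ fails.*

*Proof.* Put $Y=S\times S$, $D=\{(x,-x):x\in\mathbb R\}$ and $W=Y\setminus D$. Every subset of $D$ is closed in $Y$. Let $a(x,y)=\lfloor\log_2(x+y)\rfloor\bmod2$ if $x+y>0$, and let $a(x,y)=0$ otherwise. Then $a{\restriction}W$ is locally constant and has no limit at any point of $D$.

Suppose that $R_2(Y)$ holds, and let $E\subseteq D$. Apply Lemma 3 to the open sets $Y\setminus E$ and $W\cup E$, whose intersection is $W$, with the functions $0$ and $a$ respectively. The resulting cover has a colouring over $Y$, necessarily of the form $(z,i)\mapsto i+F(z)$.

Since transitions are locally constant, $F$ is continuous on $Y\setminus E$ and $F+a$ is continuous on $W\cup E$. Thus $F{\restriction}W$ is continuous, and $E$ is exactly the set of points of $D$ at which $F{\restriction}W$ has no limit. As $E$ varies, we obtain $2^{\mathfrak c}$ different continuous maps $W\to2$. But $W$ is separable, so there are at most $\mathfrak c$ such maps. ∎
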